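\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red}
\usepackage{microtype}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cd}{\mathrm{cd}}

\title[Fixed points of Tarski monsters]{Fixed points of Tarski monsters via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petrosyan's theorem that uncountably many finitely generated torsion-free Tarski monsters fix a point in every finite-dimensional CW-complex with finite Betti numbers on which they act. The proof uses Poincar\'e duality in place of $L^2$-invariants, and needs only the last non-zero Betti number to be finite.
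\end{abstract}

\maketitle

\section{Introduction}

Petrosyan \cite{Pet25} deduced a striking fixed-point theorem from a construction of simple groups due to Fournier-Facio and Sun \cite{FFS}. His deduction goes through the approximation theory of $L^2$-Betti numbers. The purpose of this note is to replace it by an elementary argument, which also proves a little more.

A \emph{torsion-free Tarski monster} is an infinite, torsion-free, simple group in which every proper subgroup is cyclic. All CW-complexes are non-empty, and Betti numbers are rational. The \emph{top Betti number} of a finite-dimensional complex $X$ is $\dim_\Q H_t(X;\Q)$, where $t$ is the largest integer with $H_t(X;\Q)\neq 0$.

\begin{thm}\label{main}
There is a family of $2^{\aleph_0}$ pairwise non-isomorphic finitely generated torsion-free Tarski monsters $G$ with the following property: every finite-dimensional $G$-CW-complex with finite top Betti number has a global fixed point.
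\end{thm}

In particular, the conclusion holds when all the Betti numbers are finite, which is \cite[Thm.~1.1]{Pet25}. Finiteness of the other Betti numbers cannot be substituted for that of the top one, as the action of $G$ on a Cayley graph shows.

Results of this kind go back to Smith's theorem \cite{Smi41} on actions of finite $p$-groups on mod-$p$ acyclic complexes. For finite-dimensional contractible complexes, infinite groups with the fixed-point property were found in \cite{ABJ}, and torsion-free ones in \cite[Cor.~C]{FFS}. To pass from contractibility to finite Betti numbers, \cite{Pet25} builds groups whose $L^2$-Betti numbers are infinite in a sparse set of degrees and finite in the long gaps between them. This requires L\"uck approximation for virtually locally indicable groups \cite{JZLA}, virtual specialness of arithmetic lattices \cite{BW12} and a vanishing theorem for $L^2$-cohomology \cite{JX00}. The action is then analysed with Mal'cev's theorem and the von Neumann dimensions of the terms of two spectral sequences.

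We use none of these tools. The one deep result that we keep is the construction of the groups, \cite[Thm.~4.1]{FFS}, which we quote as \cite{Pet25} does and do not reprove. We need less of it, since the injectivity of the quotient maps on prescribed finite sets plays no role here.

The same argument applies to monsters of finite cohomological dimension.

\begin{thm}\label{finite}
For every $d\geq 4$ there is a finitely generated torsion-free Tarski monster $G_d$ with $\cd(G_d)=d$ such that every $G_d$-CW-complex of dimension at most $d-2$ with finite top Betti number has a global fixed point.
\end{thm}

For $d=2n$, this extends the range of dimensions in \cite[Thm.~1.2]{Pet25} from $n-4$ to $2n-2$. The bound is within one of the best possible, because $G_d$ acts freely on a contractible complex of dimension $d$.

The idea is as follows. If a Tarski monster $G$ acts without a fixed point, then the top homology of the complex yields a $G$-module $A$ which has a non-zero invariant vector and no homology in high degrees. For the fundamental group $L$ of a closed orientable hyperbolic $n$-manifold, Poincar\'e duality turns an invariant vector into a non-zero class in $H_n(L;A)$. Our groups are quotients of such groups $L$, with $n$ arbitrarily large, and these classes survive in the quotient. This is a contradiction. Poincar\'e duality also distinguishes the groups, through their cup products.

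Two parts of this argument have precedents. Petrosyan used finiteness of the top homology of a $G$-complex to bound the dimensions of finite-dimensional \emph{subgroups} of $G$ \cite{Pet07, Pet09}. A Tarski monster has no useful subgroups, and we use homomorphisms $L\to G$ instead. Also, modules of finite projective or flat dimension that contain the trivial module are a standard device in the study of periodic cohomology and of Gorenstein dimension; see \cite{Tal05} and the characteristic modules of \cite{KS23}. Our $A$ is a module of this kind.

\section{Background}

\subsection{Cellular chains}
As in \cite{Pet25}, a group $G$ always acts on a CW-complex $X$ by permuting its cells, in such a way that the stabiliser $G_\sigma$ of each cell $\sigma$ fixes $\sigma$ pointwise. We then call $X$ a \emph{$G$-CW-complex}. The module $C_i=C_i(X;\Q)$ of cellular chains is the direct sum of the permutation modules $\Q[G/G_\sigma]$, where $\sigma$ runs over orbit representatives of the $i$-cells. Tensor products over $\Q$ carry the diagonal action. For any $\Q G$-module $U$, the module $\Q[G/G_\sigma]\otimes U$ is induced from the $G_\sigma$-module $U$, so Shapiro's lemma \cite[III.5--6]{Bro} gives
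\begin{equation}\label{shapiro}
H_j(G;C_i\otimes U)\cong\bigoplus_{\sigma}H_j(G_\sigma;U).
\end{equation}

\subsection{Poincar\'e duality}\label{sec:pd}
Closed hyperbolic manifolds exist in every dimension $n\geq 2$ \cite{Bor63}. Passing to a double cover if necessary, we fix a closed connected orientable hyperbolic $n$-manifold $N_n$ for each $n\geq 3$, and put $L_n=\pi_1(N_n)$. Any choice will do. The group $L_n$ is torsion-free and non-elementary hyperbolic, and $N_n$ is a classifying space for it. Poincar\'e duality \cite[VIII.10]{Bro} gives the following.
\begin{enumerate}[(P1)]
\item $H_n(L_n;A)\cong H^0(L_n;A)=A^{L_n}$ for every $\Z L_n$-module $A$.
\item $H^i(L_n;\Q)=0$ for $i>n$, and for $0\leq i\leq n$ the cup product pairing
$$H^i(L_n;\Q)\times H^{n-i}(L_n;\Q)\to H^n(L_n;\Q)\cong\Q$$
is non-degenerate.
\end{enumerate}

\section{Proofs of the Main Results}

The groups come from the following part of the theorem of Fournier-Facio and Sun.

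\begin{thm}[{\cite[Thm.~4.1]{FFS}}]\label{monster}
Let $(\Gamma_k)$ be a countably infinite family of torsion-free non-elementary hyperbolic groups. Then there are a group $M$ and epimorphisms $\pi_k\colon \Gamma_k\to M$ such that:
\begin{enumerate}[(i)]
\item $M$ is finitely generated, torsion-free and simple, and its proper subgroups are cyclic;
\item for every $\Z M$-module $A$ and every $i\geq 3$, the maps $\pi_k$ induce an isomorphism
$$\bigoplus_k H_i(\Gamma_k;A)\xrightarrow{\ \cong\ } H_i(M;A).$$
\end{enumerate}
\end{thm}

All that we need to know about actions is contained in the next lemma, which holds for any group $G$.

\begin{lem}\label{key}
Let $X$ be an $m$-dimensional $G$-CW-complex with finite top Betti number, in which every cell stabiliser is trivial or infinite cyclic. Then there is a $\Q G$-module $A$ such that
$$A^G\neq 0\qquad\text{and}\qquad H_j(G;A)=0\ \text{ for all } j\geq m+2.$$
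\end{lem}

\begin{proof}
Let $V=H_t(X;\Q)$ be the last non-zero homology group, and let $V^*$ be the dual module. For $t\leq i\leq m$ put
$$A_i=(C_i/\partial C_{i+1})\otimes V^*.$$
We show that $A=A_t$ has the required properties.

Since $V$ is a submodule of $C_t/\partial C_{t+1}$, the module $A$ contains $V\otimes V^*$. As $V$ is finite-dimensional, $V\otimes V^*\cong\mathrm{End}_\Q(V)$ with $G$ acting by conjugation. The identity of $V$ is therefore a non-zero element of $A^G$.

The homology of $X$ vanishes above degree $t$, so $\partial$ induces exact sequences
$$0\to A_{i+1}\to C_i\otimes V^*\to A_i\to 0\qquad (t\leq i<m),$$
and $A_m=C_m\otimes V^*$. Trivial and infinite cyclic groups have no homology above degree $1$, so by \eqref{shapiro} we have $H_j(G;C_i\otimes V^*)=0$ for all $i$ and all $j\geq 2$. Hence, for $j\geq m+2$, the connecting homomorphisms give injections
\[
H_j(G;A_t)\hookrightarrow H_{j-1}(G;A_{t+1})\hookrightarrow\dots\hookrightarrow H_{j-(m-t)}(G;A_m)=0.\qedhere
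\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each infinite subset $S$ of $\{3,6,9,\dots\}$, apply Theorem \ref{monster} to the family $(L_n)_{n\in S}$ of \S\ref{sec:pd}. We obtain a group $M=M_S$ and epimorphisms $\pi_n\colon L_n\to M$. For $n\in S$ we have $H_n(M;\Q)\neq 0$, so $M$ is non-trivial. Being torsion-free, it is infinite, and so it is a finitely generated torsion-free Tarski monster.

\smallskip
\noindent\emph{Fixed points.} Suppose that $X$ is an $m$-dimensional $M$-CW-complex with finite top Betti number and no global fixed point. Every cell stabiliser is a proper subgroup, and so is trivial or infinite cyclic. Let $A$ be the module given by Lemma \ref{key}, and choose $n\in S$ with $n\geq m+2$. By (P1) and Theorem \ref{monster}(ii),
\begin{equation}\label{contra}
0\neq A^M=A^{L_n}\cong H_n(L_n;A)\hookrightarrow H_n(M;A)=0,
\end{equation}
which is absurd.

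\smallskip
\noindent\emph{Isomorphism types.} There are $2^{\aleph_0}$ sets $S$, so it suffices to recover $S$ from the graded ring $H^*(M;\Q)$. Taking $A=\Q$ in Theorem \ref{monster}(ii) and dualising, we obtain isomorphisms
\begin{equation}\label{dual}
(\pi_n^*)_{n\in S}\colon H^i(M;\Q)\xrightarrow{\ \cong\ }\prod_{n\in S}H^i(L_n;\Q)\qquad(i\geq 3).
\end{equation}
We claim that a positive multiple $d$ of $3$ lies in $S$ if and only if some non-zero $x\in H^d(M;\Q)$ satisfies $x\smile y=0$ for all classes $y$ of degree at least $3$.

If $d\in S$, use \eqref{dual} to choose $x$ with $\pi_d^*x\neq 0$ and $\pi_n^*x=0$ for $n\neq d$. Let $y$ have degree at least $3$. Then $\pi_n^*(x\smile y)=0$ for $n\neq d$ by the choice of $x$, and for $n=d$ because the degree of $x\smile y$ exceeds $d$. So $x\smile y=0$ by \eqref{dual}.

If $d\notin S$ and $0\neq x\in H^d(M;\Q)$, then $\pi_n^*x\neq 0$ for some $n\in S$. Here $n>d$, and both are multiples of $3$, so $n-d\geq 3$. By (P2) there is $z\in H^{n-d}(L_n;\Q)$ with $\pi_n^*x\smile z\neq 0$. By \eqref{dual}, $z=\pi_n^*y$ for some $y\in H^{n-d}(M;\Q)$, and then $x\smile y\neq 0$. This proves the claim and the theorem.
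\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Apply Theorem \ref{monster} with every $\Gamma_k$ equal to $L_d$, and let $G_d=M$. As before, $H_d(M;\Q)\neq0$ and $M$ is a finitely generated torsion-free Tarski monster. The fixed-point property follows from Lemma \ref{key} and \eqref{contra} with $n=d\geq m+2$.

It remains to check that $\cd(M)\leq d$. Let $K$ be the wedge of countably many copies of $N_d$. Using a mapping cylinder, realise the map given by the $\pi_k$ as an inclusion of $K$ in a countable classifying space $BM$. By Theorem \ref{monster}(ii), $H_i(BM,K;A)=0$ for all $i\geq 4$ and all $\Z M$-modules $A$. Let $D_*$ be the cellular chain complex of $(BM,K)$ with coefficients in $\Z M$, and let $P=D_3/\partial D_4$. Taking $A=\Z M$ shows that $\dots\to D_4\to D_3$ is a free resolution of $P$. Then $\mathrm{Tor}_1^{\Z M}(P,A)=H_4(BM,K;A)=0$ for all $A$, so $P$ is flat. A countably presented flat module has projective dimension at most $1$ \cite{Jen66}. Therefore
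$$H^i(BM,K;A)=\mathrm{Ext}_{\Z M}^{i-3}(P,A)=0\qquad (i\geq 5).$$
Since $\dim K=d\geq 4$, the exact sequence of the pair gives $H^i(M;A)=0$ for all $i>d$.
\end{proof}

\end{document}
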